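\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\eps}{\epsilon}
\newcommand{\ct}{\mathsf{t}}
\newcommand{\sw}{\mathsf{w}}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title[Global pathwise solutions: a sharp threshold]{A sharp threshold for global pathwise solutions to stochastic evolution equations driven by fractional Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stochastic PDEs, fractional Brownian motion, pathwise solutions, random dynamical systems, explosion.}

\begin{document}

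\begin{abstract}
We study whether the local pathwise solutions of $du=Au\,dt+G(u)\,d\omega$ are global when $\omega$ is a Hilbert-valued fractional Brownian motion with Hurst parameter $H\in(1/3,1/2]$ and $G$ is smooth and globally Lipschitz, but unbounded. Suppose that the eigenvalues of $-A$ grow like $i^{1/\nu}$ and that $G$ takes values in the Hilbert--Schmidt operators into $D((-A)^\kappa)$, $\kappa>1-2H$. If $(1+\nu)/(1+\kappa)<4-1/H$, we prove that outside a single null set all solutions are global, so that the equation generates a random dynamical system. If the opposite strict inequality holds and $H<1/2$, we construct a coefficient with bounded derivatives of all orders for which, almost surely, some solution explodes. In both regimes the solution with a prescribed initial condition is almost surely global.
\end{abstract}

\maketitle

\section{Introduction}

This article deals with the global solvability of
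\begin{equation}\label{eq}
du_t=Au_t\,dt+G(u_t)\,d\omega_t,\qquad u_0\in V,
\end{equation}
in a Hilbert space $V$. Here $A$ is a negative self-adjoint operator with semigroup $S$, and $\omega$ is a trace-class fractional Brownian motion in a Hilbert space $U$, with Hurst parameter $H\in(1/3,1/2]$. The equation is understood in the mild form
\[
u_t=S(t)u_0+\int_0^tS(t-r)G(u_r)\,d\omega_r,
\]
with an integral defined path by path. The main reason for a pathwise theory is to obtain a random dynamical system \cite{Arnold}. For this, the solutions have to be global outside a null set that does not depend on $u_0$.

Local solutions of rough evolution equations were constructed by Gubinelli and Tindel \cite{GT}. Garrido-Atienza, Lu and Schmalfu{\ss} \cite{GLS1} obtained them for \eqref{eq} when $G$ has a smoothing range and three bounded derivatives, so that $G$ may grow linearly. They left global existence in this generality open, and proved it in \cite{GLS2} under further restrictions. Hesse and Neam\c{t}u obtained global solutions for bounded $G$ in \cite{HN1}, and in \cite{HN2} for coefficients such that $DG(\cdot)G(\cdot)$ has a bounded derivative. The last condition already fails for $G(u)=u+\sin u$. Non-explosion criteria for rough differential equations also ask for more than a Lipschitz bound, see \cite{Davie,Lejay,BC,LY}. All these arguments are deterministic, and they have to control the term $D^2G(u)(G(u),G(u))$, which in general grows quadratically.

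We use the law of the noise instead. The answer turns out to depend on the Hurst parameter, the spectrum of $A$ and the range of $G$ together. Let the eigenvalues of $-A$ satisfy $\lambda_i\asymp i^{1/\nu}$; for the Laplacian on a bounded domain of $\RR^d$ we have $\nu=d/2$. Let $G:V\to L_2(U,D((-A)^\kappa))$, $\kappa>1-2H$, be globally Lipschitz and locally smooth. We prove the following.
\begin{itemize}
\item[(a)] If
\begin{equation}\label{thr}
\frac{1+\nu}{1+\kappa}<4-\frac1H,
\end{equation}
then almost surely all solutions are global, and \eqref{eq} generates a random dynamical system (Theorem \ref{tRDS}). No bound at infinity on the higher derivatives of $G$ is needed.
\item[(b)] If the opposite strict inequality holds, $H<1/2$ and the noise has at least four components, then there is a $G$ with bounded derivatives of all orders for which, almost surely, some solutions explode in arbitrarily short time (Theorem \ref{tEx}).
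\item[(c)] Whatever the spectrum, the solution with a prescribed initial condition is almost surely global (Theorem \ref{tFix}).
\end{itemize}
Case (b) occurs under the hypotheses of \cite{GLS1}, so the local theorem of that paper has no global pathwise version in general. We do not decide the case of equality in \eqref{thr}, nor (b) for $H=1/2$.

The threshold has the following heuristic explanation. An initial condition chosen after seeing $\omega$ carries information on the future of the noise. Measure distances relative to the size of the solution. A Lipschitz perturbation of size $\ell$ of the integrand changes the integral by a random variable whose variance can be as large as $\ell^{4-1/H}$. Turning it into a drift of order one therefore costs about $\ell^{-(4-1/H)}$ bits per unit time. Conversely, for $\nu\ge\kappa$, a drift of order one in $D((-A)^\kappa)$ can bring about $\ell^{-(1+\nu)/(1+\kappa)}$ bits per unit time up to resolution $\ell$ against the dissipation. Explosion is possible when the second number exceeds the first.

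Some ingredients have predecessors. Matsuda and Perkowski \cite{MP} estimated $\int f(\omega)\,d\omega$ for irregular $f$ by extending L\^e's stochastic sewing lemma \cite{Le}, and Matsuda and Mayorcas \cite{MM} froze a controlled path at its first order expansion to prove uniqueness. Lemma \ref{lConc} is an exponential estimate of this type. Chaining for finite-dimensional flows is surveyed in \cite{Sch}, and Schatten class conditions for linear It\^o flows appear in \cite{GP}. Tracking a trajectory with an encoder and a decoder is an idea from control theory \cite{TM}. Li and Scheutzow \cite{LS} used rapidly oscillating coefficients to make exceptional solutions of an It\^o equation explode, and the construction of a blow-up as a programmed machine is in the spirit of Tao \cite{Tao}.

Section \ref{s2} fixes the setting. Section \ref{s3} contains the basic probabilistic estimate. We prove (a) and (c) in Section \ref{s4} and (b) in Section \ref{s5}. Section \ref{s6} treats the heat equation, and two technical proofs are given in the Appendix.

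\section{Preliminaries}\label{s2}

Let $(V,(\cdot,\cdot),|\cdot|)$ and $U$ be separable Hilbert spaces. We assume that $-A$ has an orthonormal eigenbasis $(e_i)$ with eigenvalues $0<\lambda_1\le\lambda_2\le\cdots\to\infty$. We equip $V_a=D((-A)^a)$ with the norm $|x|_a=|(1-A)^ax|$, and write $\hH=L_2(U,V_\kappa)$ for the space of Hilbert--Schmidt operators. Increments are denoted by $x_{s,t}=x_t-x_s$, or by $x(J)$ if $J=[s,t]$, and $|||x|||_{\beta,J}$ is the H\"older seminorm on $J$. We fix a smooth $\psi:[0,\infty)\to[0,1]$ with $\psi=1$ on $[0,1]$ and $\psi=0$ on $[2,\infty)$. The letters $c,C$ denote positive constants whose values may vary.

Our standing hypotheses are the following.

\smallskip
{\bf (H1)} $\omega$ is a two-sided fractional Brownian motion in $U$ with $H\in(1/3,1/2]$ and trace-class covariance $Q$.

\smallskip
{\bf (H2)} $\kappa>1-2H$, and $G:V\to\hH$ is globally Lipschitz and three times continuously differentiable, with derivatives that are bounded on bounded sets.
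\smallskip

Choose $1/3<\alpha<\beta<H$ with $\kappa+2\alpha>1$, and put $\gamma=\min(2\alpha,\kappa+\alpha)$. Then $\gamma>1-\alpha>\beta$. For a $\beta$-H\"older path $I$ in $V_\kappa$ we define
\begin{equation}\label{conv}
\int_s^tS(t-r)\,dI_r=S(t-s)I_{s,t}-\int_s^tAS(t-r)I_{r,t}\,dr .
\end{equation}
The usual estimates for analytic semigroups give, for $t-s\le1$,
\begin{equation}\label{conv2}
\begin{split}
\Big|\int_s^tS(t-r)\,dI_r\Big|_{\kappa+\alpha}&\le c|||I|||_\beta(t-s)^{\beta-\alpha},\\
\Big|\int_s^tS(t-r)\,dI_r-I_{s,t}\Big|&\le c|||I|||_\beta(t-s)^{\gamma}.
\end{split}
\end{equation}

Let $\omega^\delta_t=\delta^{-1}\int_{t-\delta}^t\omega_r\,dr$. As $\delta\to0$, these paths and their iterated integrals in the Hilbert tensor product $U\otimes U$ converge in probability to a geometric rough path $(\omega,\omega^{(2)})$. The convergence holds in the $\beta$-H\"older rough path metric on compact intervals, for every $\beta<H$, and piecewise linear approximations have the same limit. For finitely many components see \cite[Chapter 15]{FV}. In general one sums the componentwise second moment bounds, using ${\rm tr}\,Q<\infty$, and applies the equivalence of moments on a Wiener chaos and Kolmogorov's criterion. Fix a sequence $\delta\to0$ along which the convergence is almost sure, and let $\Omega_0$ be the set of paths for which it holds. Mollification commutes with the shifts $\theta_t\omega=\omega_{t+\cdot}-\omega_t$. Hence $\Omega_0$ is invariant and the lift of $\theta_t\omega$ is the shifted lift.

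We use controlled paths \cite{Gub,FH}. A path $x$ in a Hilbert space $E$ is {\em controlled} on $J$, with derivative $x':J\to L_2(U,E)$, if $x'$ is $\alpha$-H\"older and $R^x_{s,t}=x_{s,t}-x'_s\omega_{s,t}$ is $O((t-s)^\gamma)$. For $E=\hH$ we have $L_2(U,\hH)=L_2(U\otimes U,V_\kappa)$. Since $\gamma+\beta>1$, the sewing lemma defines $\int x\,d\omega$, with
\begin{equation}\label{sew}
\Big|\int_s^tx\,d\omega-x_s\omega_{s,t}-x_s'\omega^{(2)}_{s,t}\Big|_\kappa\le C\big(|||R^x|||_\gamma(t-s)^{\gamma+\beta}+|||x'|||_\alpha(t-s)^{\alpha+2\beta}\big).
\end{equation}
To allow every $u_0\in V$ we use the weighted norms
\[
\nN_1(x)=\sup_J\Big(\sup_J|x|+|J|^\gamma|||R^x|||_{\gamma,J}\Big),\quad
\nN_2(x)=\sup_J\Big(\sup_J\|x'\|+|J|^\alpha|||x'|||_{\alpha,J}\Big),
\]
where the outer suprema are over the intervals $J=[a,2a]\subset(0,T]$.

\begin{definition}
A solution of \eqref{eq} on $[0,T]$ is a path $u\in C([0,T];V)$ that is controlled with derivative $G(u)$ on compact subintervals of $(0,T]$, satisfies $\nN_1(u)+\nN_2(u)<\infty$, and solves
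\[
u_t=S(t)u_0+\int_0^tS(t-r)\,dI_r,\qquad I_{s,t}=\int_s^tG(u)\,d\omega .
\]
\end{definition}

The bound on the norms makes $I$ $\beta$-H\"older up to time $0$, see the Appendix. Other initial times are treated by shifting $\omega$. The next lemma is a variant of the known local theory, and is proved in the Appendix.

\begin{lemma}\label{lLoc}
For $\omega\in\Omega_0$ and $u_0\in V$ there is a unique maximal solution, defined on $[0,T^*)$ with $T^*=T^*(\omega,u_0)>0$. If $T^*<\infty$, then $|u_t|\to\infty$ as $t\uparrow T^*$. For $0<s<T^*$ we have $u_s\in V_{\kappa+\alpha}$, and $u|_{[s,T^*)}$ is the maximal solution starting from $u_s$ at time $s$. In terms of $u_0$ and of the rough path on $[0,t]$, the set $\{t<T^*\}$ is open and $u_t$ is continuous on it.
\end{lemma}

\begin{remark}\label{rSame}
In particular, $u$ is the limit of the classical solutions driven by piecewise linear approximations of $\omega$. The same is shown in \cite{GLS1} for the path component of the path--area solution. The two solutions therefore agree when both sets of hypotheses hold.
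\end{remark}

\section{Integrals along frozen paths}\label{s3}

We use the representation of Mandelbrot and Van Ness \cite{MVN},
\[
\omega_t=c_H\int_{\RR}\big((t-q)_+^{H-1/2}-(-q)_+^{H-1/2}\big)dW_q,
\]
where $W$ is a $Q$-Wiener process. Let $\fF_q$ be the completed $\sigma$-algebra of the increments of $W$ before time $q$, and let $\EE_q$ be the conditional expectation. Fix $T_0\in\NN$. For $\xi\in\NN$ let $\Omega_\xi$ be the event that
\begin{equation}\label{good}
|\omega_{q,r}|\le\xi(r-q)^\beta,\qquad|\partial_r\EE_q\omega_{q,r}|\le\xi(r-q)^{\beta-1}\qquad(-1\le q<r\le T_0).
\end{equation}
By integration by parts, $\partial_r\EE_q\omega_{q,r}$ is a constant multiple of $\int_{-\infty}^q(r-v)^{H-5/2}W_{v,q}\,dv$. The H\"older continuity of $W$ and the bound $|W_v|=O(|v|^{3/4})$ as $v\to-\infty$ thus give $\PP(\bigcup_\xi\Omega_\xi)=1$.

In this section and in Subsection \ref{s41} we suppose that $G$ has three bounded derivatives and that
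\begin{equation}\label{Lam}
\|G(x)\|\le\Lambda,\qquad\|G(x)-G(y)\|\le\Lambda|x-y|.
\end{equation}
There the constants $c$ may depend on $\Lambda,\xi,T_0,A,Q$ and the exponents, {\em but not on $D^2G$ or $D^3G$}.

We call a process $z$ {\em frozen} on $[s,t]$ if $z_r=z_s+Z\omega_{s,r}$, where $z_s\in V$ and $Z\in L_2(U,V)$ are $\fF_s$-measurable and $\|Z\|\le\Lambda$. For $\rho>0$ and $g\in\hH$ put $\chi_\rho(g)=\psi(\|g\|/\rho)g$.

\begin{lemma}\label{lConc}
Let $J_1,\dots,J_P\subset[0,T_0]$ be deterministic nonoverlapping intervals, in increasing order and of total length $L\le1$. Divide them into $n$ groups of consecutive intervals. Let $z^i,\bar z^i$ be frozen on $J_i$ and put
\[
F_i=\int_{J_i}\chi_\rho\big(G(z^i_r)-G(\bar z^i_r)\big)\,d\omega_r .
\]
Then for every $x>0$, outside a subset of $\Omega_\xi$ of probability at most $2^ne^{-x}$, we have on $\Omega_\xi$
\[
\sum_{\rm groups}\Big|\sum_{i\in{\rm group}}F_i\Big|_\kappa\le c\Big(\rho L^\beta(P+x)^{1-\beta}+\rho^{2-\frac1{2\beta}}(Lx)^{1/2}\Big).
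\]
\end{lemma}

\begin{proof}
Rough integrals are continuous in the rough path. It therefore suffices to prove the estimate with $\omega^\delta$ in place of $\omega$, uniformly in $\delta\le1$, keeping the $\fF_s$-measurable data of the frozen processes fixed. On one interval $[s,t]$ the integral becomes
\[
F=\int_s^th(b_r)\dot b_r\,dr,\qquad b_r=\omega^\delta_{s,r},
\]
where $h:U\to\hH$ is $\fF_s$-measurable and $C^3$, with $\|h\|\le2\rho$ and $\|Dh\|\le c$.

The kernel of $\omega^\delta$ with respect to $W$ is $k(y)=c_H\delta^{-1}\int_{(y-\delta)_+}^yr^{H-1/2}dr$. It is a multiple of $y^{H+1/2}$ on $[0,\delta]$ and is nonincreasing afterwards. With $v(y)=\int_0^yk^2$ it follows that
\begin{equation}\label{ker}
k(y)+\int_y^{2y}|k'|\le cy^{H-1/2},\qquad v(y)\le cy^{2H},\qquad yk(y)^2\le cv(y).
\end{equation}
Let $s\le q<r\le t$, $y=r-q$, $m=\EE_qb_r$ and $\dot m=\EE_q\dot b_r$. On $\Omega_\xi$ we have $|\dot m|\le cy^{\beta-1}$. For $y\ge2\delta$ this is the second bound in \eqref{good}, and for $y<2\delta$ it follows from $|\EE_q\omega_{r-\delta,r}|\le c\delta^\beta$. By integration, $|m-b_q|\le cy^\beta$.

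The variable $X=b_r-m$ is independent of $\fF_q$ and Gaussian with covariance $v(y)Q$. Gaussian regression gives
\[
\EE[\dot b_r\,|\,\fF_q,X]=\dot m+\zeta X,\qquad\zeta=\frac{k(y)^2}{2v(y)}\le\frac cy .
\]
Put $\Phi(X)=h(m+X)(\dot m+\zeta X)$. On $\Omega_\xi$ we obtain
\begin{equation}\label{Phi}
(\EE_q|\dot m+\zeta X|^2)^{1/2}\le cy^{\beta-1},\qquad(\EE_q|\Phi(X)|_\kappa^2)^{1/2}\le c\rho y^{\beta-1}.
\end{equation}
Taking $q=s$ and integrating in $r$ gives
\begin{equation}\label{mean}
|\EE_sF|_\kappa\le c\rho(t-s)^\beta .
\end{equation}

By the Clark--Ocone formula \cite[Section 1.3]{Nua}, applied conditionally on $\fF_s$, we have $F-\EE_sF=\int_s^tK_q\,dW_q$, where
\[
K_qw=\int_q^t\Big(k(r-q)\,\EE_q\big[Dh(b_r)[w]\dot b_r\big]+k'(r-q)\,\EE_qh(b_r)w\Big)dr .
\]
We estimate this operator on $\Omega_\xi$ in the norm $\|K\|_Q=\|KQ^{1/2}\|_{\hH}$. The first conditional expectation equals
\[
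\EE_q\big[Dh(m+X)[w](\dot m+\zeta X)\big]=\EE_qD\Phi(X)[w]-\zeta\,\EE_qh(m+X)w .
\]
By \eqref{Phi} the left side has norm at most $cy^{\beta-1}$. For the right side, write $X=v(y)^{1/2}\sum_lg_lQ^{1/2}f_l$, with an eigenbasis $(f_l)$ of $Q$ and independent standard Gaussians $g_l$. Then $\EE_qD\Phi(X)[Q^{1/2}f_l]=v(y)^{-1/2}\EE_q[g_l\Phi(X)]$. By Bessel's inequality the right side has norm at most $c\rho(v(y)^{-1/2}y^{\beta-1}+y^{-1})$. After multiplication by $k(y)$, these two bounds and \eqref{ker} give $c\min(y^\beta,\rho)y^{\beta-3/2}$.

Since $k(0)=0$, the second part of $K_q$ equals
\[
k(t-q)h(b_q)+\int_q^tk'(r-q)\,\EE_q[h(b_r)-h(b_q)]\,dr,
\]
and the last conditional expectation is bounded by $c\min(y^\beta,\rho)$. Using \eqref{ker} on dyadic intervals and $1/4<\beta<1/2$, we find
\begin{equation}\label{K}
\begin{split}
\|K_q\|_Q&\le c\rho(t-q)^{\beta-1/2}+c\int_0^1\min(y^\beta,\rho)y^{\beta-3/2}dy\\
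&\le c\rho(t-q)^{\beta-1/2}+c\rho^{2-\frac1{2\beta}}.
\end{split}
\end{equation}

Replace $K_q$ by $0$ whenever the final bound in \eqref{K} fails. This does not change the stochastic integrals on $\Omega_\xi$. The martingale part $M_g$ of a group $g$ now has quadratic variation at most a deterministic number $v_g$, and by H\"older's inequality we can take
\[
\bar v:=\sum_gv_g\le c\big(\rho^2L^{2\beta}P^{1-2\beta}+\rho^{4-1/\beta}L\big).
\]
On a Hilbert space the Hessian of $\cosh(\lambda|\cdot|)$ is at most $\lambda^2\cosh(\lambda|\cdot|)$, compare \cite{Pin}. By It\^o's formula, the expectation of $e^{\lambda|M_g|_\kappa}$, conditioned on the past of the group, is at most $2e^{\lambda^2v_g/2}$. Iterating over the groups and optimizing in $\lambda$, we get $\PP(\sum_g|M_g|_\kappa>(2\bar vx)^{1/2})\le2^ne^{-x}$. By \eqref{mean} the conditional means contribute at most $c\rho L^\beta P^{1-\beta}$. Together these bounds prove the lemma.
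\end{proof}

\section{Global solutions and random dynamical systems}\label{s4}

Except in Theorem \ref{tFix}, we assume in this section:

\smallskip
{\bf (H3)} $\lambda_i\ge c\,i^{1/\nu}$ for some $\nu>0$ with $1+\nu<(4-1/H)(1+\kappa)$.
\smallskip

A solution whose initial condition depends on $\omega$ is not adapted, so Lemma \ref{lConc} does not apply to it. We shall approximate it, at every resolution, by a member of a finite family of adapted processes.

\subsection{An estimate that involves only the Lipschitz constant}\label{s41}

Put $p=\max(1,\frac{1+\nu}{1+\kappa})$ and take $\alpha$ so close to $H$ that $p<4-1/\alpha$. Note that $4-1/x\le1/(1-x)$ on $(0,1)$. It follows that $p(1-\alpha)<1$, and hence
\begin{equation}\label{p}
1-1/p<\beta,\qquad\nu\le p(1+\kappa)-1<p(\kappa+\alpha).
\end{equation}
It also follows that we can choose $a,b$, and then $\eps>0$, with
\begin{gather*}
p<a<4-1/\beta,\qquad\max(a,1/\gamma)<b<1/(1-\beta),\\
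2\eps<\min\Big(1-b(1-\beta),\;2-\frac1{2\beta}-\frac a2\Big).
\end{gather*}
The scales of level $j\in\NN$ are
\[
\ell_j=2^{-j},\qquad\sigma_j=\ell_j^{12},\qquad\tau_j=2^{-\lceil bj\rceil},\qquad N_j=\lceil\ell_j^{-a}\rceil .
\]
We omit the index $j$ when no confusion can arise. Note that $\sigma^\beta\le\ell^4$, $j\tau^\gamma=o(\ell)$ and $jN=o(1/\tau)$ as $j\to\infty$.

Let $\Pi_m$, $m\ge0$, be the projection onto the span of the $e_i$ with $2^m\le1+\lambda_i<2^{m+1}$. Its rank satisfies $d_m\le c2^{m\nu}$. At level $j$ we use only the nonzero blocks with $m<m_j:=\lceil j/(\kappa+\alpha)\rceil$. We have $m_j\le2j$, and the projection $\Pi=\sum_{m<m_j}\Pi_m$ satisfies
\begin{equation}\label{Pi}
{\rm rank}\,\Pi\le c\ell^{-p},\qquad\|A\Pi\|\le\ell^{-2},\qquad|x-\Pi x|\le\ell|x|_{\kappa+\alpha}.
\end{equation}
For each block fix an $\ell^2$-net of the ball of radius $2$ in $\Pi_mV$, with at most $(5\ell^{-2})^{d_m}$ points.

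Fix $j_0\in\NN$ and $s\in\sigma_{j_0}\ZZ\cap[0,T_0-1]$. For $j\ge j_0$, the {\em grid} of level $j$ is $\sigma_j\ZZ\cap[s,s+\sigma_{j_0}]$. A {\em family} of level $j$ is a collection of at most $2N_j$ nonoverlapping intervals with endpoints in the grid. Its total length is always denoted by $L$.

An {\em instruction} is either a {\em mark}, which is a grid time and has weight $1$, or a {\em correction} $(t,m,x)$, which consists of a grid time, a block and a point of its net, and has weight $d_m$. A {\em code} of level $j$ is a set of instructions of total weight at most $2N_j$, with at most one correction for each pair $(t,m)$. There are at most $e^{cjw}$ instructions of weight $w$. Hence there are at most $e^{cjN_j}$ codes, and the same bound holds for the number of families.

A set of instructions defines adapted processes $y$, on the grid, and $z$, in continuous time. Its {\em nodes} are the marks and the times $s,s+\tau,s+2\tau,\dots$. Start with $y^-_s=0$. At a grid time $t$, obtain $y_t$ from $y^-_t$ by replacing the component $\Pi_my_t^-$ with $x$, for every correction $(t,m,x)$. If $t$ is a node, put
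\[
z_r=y_t+G(y_t)\omega_{t,r}\quad\text{from $t$ until the next node.}
\]
At every grid time put
\[
y^-_{t+\sigma}=S(\sigma)y_t+\Pi\int_t^{t+\sigma}G(z)\,d\omega .
\]
For a fixed code, $z$ is frozen on every interval that has no node in its interior (at the right endpoint we use the left limit).

\begin{lemma}\label{lEvent}
There is an event $\Omega(s,j_0)\subset\Omega_\xi$ with $\PP(\Omega_\xi\setminus\Omega(s,j_0))\le2\exp(-2^{j_0})$ on which the following holds for all $j\ge j_0$ and all families of level $j$.

(i) If $z$ and $\bar z$ come from codes of levels $j$ and $j+1$, then
\[
\sum_J\Big|\int_J\chi_{14\Lambda\ell}\big(G(\bar z)-G(z)\big)d\omega\Big|_\kappa\le c\ell^{2\eps}L^\beta .
\]

(ii) Let $h\in\{\sigma,\tau\}$ and let $z$ come from a code of level $j$. If the intervals have length at most $h$ and no nodes in their interiors, then
\[
\sum_J\Big|\int_J\big(G(z_r)-G(z_{\inf J})\big)d\omega_r\Big|_\kappa\le ch^{2\beta}jN .
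\]
\end{lemma}

\begin{proof}
We apply Lemma \ref{lConc} with $x$ a large multiple of $jN$. The union over all codes and families of level $j$ then has probability at most $e^{-jN}\le\exp(-2^j)$, and we sum over $j\ge j_0$.

For (i), cut the intervals at the nodes of both codes. This gives $P\le c/\tau$ pieces in at most $2N$ groups, and the bound
\[
c\big(\ell\tau^{\beta-1}L^\beta+\ell^{2-\frac1{2\beta}}(jNL)^{1/2}\big)\le c\ell^{2\eps}L^\beta .
\]
For (ii), take $\rho=\Lambda^2\xi h^\beta$, so that the truncation has no effect on $\Omega_\xi$. Since $P\le2N$ and $L\le2Nh$, both terms in Lemma \ref{lConc} are at most $ch^{2\beta}jN$.
\end{proof}

\begin{lemma}\label{lKey}
There are $M$ and $j_*$, which depend on $G$ only through $\Lambda$, with the following property. Let $j_0\ge j_*$ and $\omega\in\Omega(s,j_0)$. Let $u$ be any solution on $[s,s']\subset[s,s+\sigma_{j_0}]$ that is controlled on the closed interval and satisfies $\sup_t|u_t|_{\kappa+\alpha}\le2$. If $|||I|||_{\beta,[s,s']}\le M$, then $|||I|||_{\beta,[s,s']}\le M/2$.
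\end{lemma}

\begin{proof}
The value of $M$ is given in Step 4 in terms of $\Lambda,\xi,\beta$ alone, and $c$ and $j_*$ may depend on it. By \eqref{conv2},
\begin{equation}\label{uI}
|u_{r,t}-I_{r,t}|\le c(t-r)^\gamma .
\end{equation}

{\em Step 1: encoding the solution.} For each $j\ge j_0$ we run through the grid times $t\le s'$ and issue instructions. We correct block $m$ if $t=s$ or if $|\Pi_m(u_t-y^-_t)|>\ell/j$, using a net point within $\ell^2$ of $\Pi_mu_t$. By \eqref{Pi} and $m_j\le2j$, this ensures that $|u_t-y_t|\le4\ell$. If $t$ is not yet a node and $|u_t-z_{t-}|>6\ell$, we mark $t$. Denote the resulting process by $z^j$. Between grid times both $u$ and $z^j$ move by at most $c\sigma^\beta\le\ell$, so
\begin{equation}\label{track}
|u_r-z^j_r|\le7\ell_j\qquad(s\le r\le s').
\end{equation}

We have to show that these instructions form a code. Let $t_j$ be the first grid time at which their accumulated weight exceeds $N$, or the last grid time in $[s,s']$ if this never happens. The weight issued at a single time is at most $1+c\ell^{-p}\le N$. So the instructions up to and including $t_j$ do form a code, and this code produces $z^j$ on $[s,t_j]$.

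Put $D^j_t=\int_s^t(G(u)-G(z^j))\,d\omega$. We say that $Q_j(t)$ holds if
\[
\sum_J|D^j(J)|_\kappa\le\ell_j^\eps L^\beta\quad\text{for every family of level $j$ contained in }[s,t].
\]

{\em Step 2: if $Q_j(t_j)$ holds, then the weight issued up to $t_j$ is at most $N_j$.} Let $t\le t_j$ be a mark and $t'$ the preceding node. Then
\[
u_t-z_{t-}=(u_{t'}-y_{t'})+(u_{t',t}-I_{t',t})+D_{t',t}+\int_{t'}^t\big(G(z_r)-G(z_{t'})\big)d\omega_r .
\]
The left side has norm greater than $6\ell$. By \eqref{uI}, the first two terms on the right contribute at most $5\ell$. Summing over the $n$ marks, and using $Q_j(t_j)$ and Lemma \ref{lEvent}(ii), we get $n\ell\le1+c\tau^{2\beta}jN$. Since $a>1$ and $2\beta>\gamma$, this gives $n=o(N)$.

We next count the corrections. Let $e=u-y$ and $e^-=u-y^-$. By \eqref{conv} and \eqref{Pi},
\[
\Pi_me^-_{r+\sigma}=S(\sigma)\Pi_me_r+\Pi_mD_{r,r+\sigma}+O(\ell^{-2}\sigma^{1+\beta}),
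\]
and the last term is $O(\ell^2\sigma)$. If $t'<t\le t_j$ are consecutive corrections of block $m$, it follows that
\begin{equation}\label{sum}
\Big|\sum_{t'\le r<t}S(t-r-\sigma)\Pi_mD_{r,r+\sigma}\Big|\ge\frac\ell j-c\ell^2\ge\frac\ell{2j},
\end{equation}
where $r$ runs over the grid. Split $[t',t]$ into windows of length $2^{-m}$, numbered $i=0,1,\dots$ backwards from $t$; the last one may be shorter. On $[0,2^{-m}]$ the map $r\mapsto S(r)\Pi_m$ has variation at most $2$ in operator norm, and $\|S(i2^{-m})\Pi_m\|\le e^{1-i}$ for $i2^{-m}\le1$. By summation by parts, window $i$ contributes at most $3e^{1-i}\max_J|\Pi_mD(J)|$ to \eqref{sum}, where $J$ runs over the grid intervals in that window. Therefore $[t',t]$ contains a grid interval $J$ with
\[
|J|\le2^{-m},\qquad|D(J)|_\kappa\ge c\,2^{m\kappa}\ell/j .
\]
Let $n_m$ be the number of corrections of block $m$ in $(s,t_j]$. The corresponding intervals form a family with $L\le\min(1,n_m2^{-m})$. By $Q_j(t_j)$ and \eqref{p},
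\[
c\,n_m2^{m\kappa}\ell/j\le L^\beta\le(n_m2^{-m})^{1-1/p}.
\]
Thus $n_m\le c(j/\ell)^p2^{m(1-p(1+\kappa))}$, and $d_mn_m\le c(j/\ell)^p$ by \eqref{p}. The total weight of the corrections, including those at time $s$, is at most $cj^{p+1}\ell^{-p}=o(N)$.

The claim follows if $j_*$ is large. Consequently, under $Q_j(t_j)$, the time $t_j$ is the last grid time in $[s,s']$, and we have
\begin{equation}\label{ind}
\text{the instructions of level $j$ form a code, and $Q_j(s')$ holds.}
\end{equation}

{\em Step 3: \eqref{ind} holds for all $j\ge j_0$.} We use downward induction. First let $j$ be large, depending on $u$, $\omega$ and all derivatives of $G$, and let $C$ denote constants with the same dependence. Since $u$ is controlled, we have $|u_r-z_r|\le4\ell+C\ell\tau^\beta+C\tau^\gamma\le5\ell$ after every node, so there are no marks. Between nodes, $G(u)$ and $G(z)$ are controlled with norms at most $C$. They differ by at most $C\ell$, and their derivatives differ by at most $C(\ell+\tau^\beta)$. For an interval $J$ between two consecutive nodes, \eqref{sew} gives
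\[
|D(J)|_\kappa\le C\big(\ell|J|^\beta+(\ell+\tau^\beta)|J|^{2\beta}+|J|^{\gamma+\beta}\big)\le C\ell|J|^\beta .
\]
A family is cut by the nodes into at most $c/\tau$ pieces. Hence $\sum_J|D(J)|_\kappa\le C\ell\tau^{\beta-1}L^\beta\le\ell^\eps L^\beta$ for large $j$. By Step 2, \eqref{ind} holds for all large $j$.

Now let $j\ge j_0$ and assume \eqref{ind} at level $j+1$. We have
\[
D^j=D^{j+1}+\int_s^\cdot\big(G(z^{j+1})-G(z^j)\big)d\omega .
\]
On $[s,t_j]$ both processes come from codes. By \eqref{track}, the truncation in Lemma \ref{lEvent}(i) has no effect. For a family of level $j$ in $[s,t_j]$ we obtain
\[
\sum_J|D^j(J)|_\kappa\le\big(2^{-\eps}\ell_j^\eps+c\ell_j^{2\eps}\big)L^\beta\le\ell_j^\eps L^\beta,
\]
if $j_*$ is large. This is $Q_j(t_j)$, and Step 2 gives \eqref{ind} at level $j$. The constants $C$ play no role in this induction step.

{\em Step 4: conclusion.} Let $J=[t,t+\sigma_j]\subset[s,s']$ be a cell of the grid of a level $j\ge j_0$. By $Q_j(s')$ and Lemma \ref{lEvent}(ii),
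\[
|I(J)|_\kappa\le|D^j(J)|_\kappa+|G(z^j_t)\omega(J)|_\kappa+c\sigma_j^{2\beta}jN_j\le(\Lambda\xi+2)\sigma_j^\beta .
\]
Up to its endpoints, any subinterval of $[s,s']$ is a union of nonoverlapping cells, with at most $2^{13}$ cells of each level. Summing a geometric series gives $|||I|||_\beta\le c_\beta(\Lambda\xi+2)$, where $c_\beta$ depends only on $\beta$. We take $M=2c_\beta(\Lambda\xi+2)$.
\end{proof}

\subsection{Unbounded coefficients}

We return to a coefficient that satisfies only {\bf (H2)}, and prove the first main result.

\begin{theorem}\label{tRDS}
Assume {\bf (H1)}--{\bf (H3)}. There is a shift-invariant set $\widehat\Omega\subset\Omega_0$ of full measure such that $T^*(\omega,u_0)=\infty$ for all $\omega\in\widehat\Omega$ and all $u_0\in V$. The solution map $\varphi(t,\omega,u_0)=u_t$ is a random dynamical system: it is measurable, it is continuous in $t$ and in $u_0$, and
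\[
\varphi(t+s,\omega,u_0)=\varphi(t,\theta_s\omega,\varphi(s,\omega,u_0))\qquad(s,t\ge0,\ \omega\in\widehat\Omega,\ u_0\in V).
\]
\end{theorem}

\begin{proof}
Fix $T_0$ and $\xi$. The coefficients
\[
G_k(x)=\psi(|x|/2)\,2^{-k}G(2^kx),\qquad k\in\NN,
\]
have three bounded derivatives and satisfy \eqref{Lam} with a common $\Lambda$. Put $j(k)=\lfloor\frac1{12}\log_2k\rfloor$, so that $\sigma_{j(k)}\ge1/k$. Apply Lemma \ref{lEvent} to $G_k$ with $j_0=j(k)$ and each of the at most $kT_0$ possible values of $s$. Since $\sum_kk\exp(-k^{1/12}/2)<\infty$, almost every $\omega\in\Omega_\xi$ belongs to all these events for all large $k$. Fix such an $\omega$ and any $u_0\in V$.

Let $k$ be large. Suppose that $s\in\sigma_{j(k)}\ZZ\cap(0,T^*)$, $s\le T_0-1$ and $|u_s|_{\kappa+\alpha}\le2^k$. On compact subsets of $(0,T^*)$ the path $I$ is H\"older of an order greater than $\beta$. Hence $t\mapsto2^{-k}|||I|||_{\beta,[s,t]}$ is continuous and vanishes at $t=s$. As long as it is at most $M$ and $t\le s+\sigma_{j(k)}$, \eqref{conv2} gives $2^{-k}|u_t|_{\kappa+\alpha}\le2$. Then $2^{-k}u$ solves the equation with coefficient $G_k$, and Lemma \ref{lKey} improves the bound $M$ to $M/2$. So the value $M$ is never reached, and Lemma \ref{lLoc} yields
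\[
T^*>s+\sigma_{j(k)},\qquad|u_{s+\sigma_{j(k)}}|_{\kappa+\alpha}\le2^{k+1}.
\]
We can now repeat the argument with $k+1$. To start, choose any dyadic $s\in(0,T^*)$ and then a sufficiently large $k$. Since $\sum_k\sigma_{j(k)}=\infty$, we obtain $T^*\ge T_0-1$.

As $\xi$ and $T_0$ are arbitrary, almost surely all solutions with initial time $0$ are global. By stationarity the same holds for all rational initial times. It then holds for all initial times, because every solution lives until some rational time. Let $\widehat\Omega$ be the set of $\omega\in\Omega_0$ with this last property, equipped with the trace $\sigma$-algebra. It is shift-invariant by definition. The remaining assertions follow from Lemma \ref{lLoc}.
\end{proof}

For a single initial condition the spectrum plays no role.

\begin{theorem}\label{tFix}
Under {\bf (H1)} and {\bf (H2)} alone, $\PP(T^*(\cdot,u_0)=\infty)=1$ for every $u_0\in V$.
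\end{theorem}

\begin{proof}
By Lemma \ref{lLoc} the process $2^{-k}u_t1_{\{t<T^*\}}$ is adapted. In Subsection \ref{s41}, take $p=1$, take this process as $y$, and let codes consist of marks only. Hypothesis {\bf (H3)} was used only to count corrections. Thus Lemma \ref{lEvent} remains true, and Lemma \ref{lKey} holds for the particular solution $2^{-k}u$. The proof of Theorem \ref{tRDS} now applies to this solution.
\end{proof}

\section{Exploding solutions}\label{s5}

In this section we assume {\bf (H1)}, $\kappa>1-2H$ and

\smallskip
{\bf (H4)} $H<1/2$, ${\rm rank}\,Q\ge4$, and $\lambda_i\le c\,i^{1/\nu}$ for some $\nu$ with $1+\nu>(4-1/H)(1+\kappa)$.
\smallskip

The notation of Sections \ref{s3} and \ref{s4} is no longer in force, apart from $\fF_t$. The exploding solution runs through infinitely many cycles of summable length. The digits of one coordinate of its initial condition list the signs of certain future integrals of the noise. In each cycle a group of modes, which we call a register, displays the signs for that cycle. The coefficient reads them, and so turns the noise into a prescribed motion. This motion enlarges the solution and loads the next signs into a second register.

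\subsection{Prescribing the motion}

Since $4-1/H<1/H$, we may decrease $\nu$ so that also $1+\nu<(1+\kappa)/H$. Fix $\delta\in(0,1)$ with
\begin{equation}\label{delta}
10\delta<1+\nu-(4-1/H)(1+\kappa),\qquad1+\nu+\delta<(1+\kappa)/H .
\end{equation}
In particular $10\delta<\nu$. Choose continuous linear functionals $v\mapsto v^i$ on $U$, $0\le i\le3$, such that the $B^i=\omega^i$ are independent standard fractional Brownian motions. Put
\[
h_n=n^{-1-\delta},\quad d_n=\lceil n^{\nu/3}\rceil^3,\quad\rho_n=\exp(n^\delta),\quad R_n=n^{2\delta}\rho_n,\quad L_n=n^{-1-\kappa}\rho_n .
\]
Let $t_n=6\sum_{k<n}h_k$ and $t_\infty=\lim t_n<\infty$. The {\em cycle} $[t_n,t_{n+1}]$ consists of six consecutive {\em slots} $J_{n,1},\dots,J_{n,6}$ of length $h_n$. We only use the cycles with $n\ge n_0$, for a large fixed $n_0$.

Let $\rho$ and $R$ be smooth nondecreasing functions on $(-\infty,t_\infty)$ that equal $\rho_n$ and $R_n$ on the first five slots of cycle $n$, and pass to the next values in the sixth slot along a fixed rescaled profile. We take $\rho=0$ on $(-\infty,0]$ and $R=R_{n_0}$ on $(-\infty,t_{n_0}]$. Define
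\[
\sw_t=\int_0^t\rho\,d(B^1,B^2,B^3)\in\RR^3 .
\]
Integration by parts gives $|\sw_t|\le C(\omega)\rho(t)$, so $|\sw_t|\le R(t)$ for $t$ close to $t_\infty$.

Fix $f\in C_c^\infty((-1,1)^3)$ with $\sum_{z\in\ZZ^3}f(\cdot-z)^2=1$. For each of the $d_n$ residue classes $i$ of $\ZZ^3$ modulo $d_n^{1/3}$, put $f_{n,i}=\sum_{z\in i}f(\cdot-z)$. Then $\sum_if_{n,i}^2=1$. Every sum $\sum_i\pm f_{n,i}$ is bounded, together with each of its derivatives, uniformly in $n$ and in the signs. Let $0\le\chi_{n,j}\le1$ be a fixed bump function, rescaled so that it is supported inside $J_{n,j}$ and equals $1$ on the middle third.

\begin{lemma}\label{lEng}
Let $m\ge1+\kappa$ and
\[
N_{n,j,i}=\int_{J_{n,j}}\chi_{n,j}(t)f_{n,i}(n^m\sw_t/\rho_n)\,dB^0_t .
\]
There is a constant $c$ such that almost surely, for all large $n$ and all $j\le5$,
\[
n^{m(\frac1{2H}-1)+\frac{\nu-1}2-2\delta}\le\sum_i|N_{n,j,i}|\le n^c .
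\]
\end{lemma}

The proof is in the Appendix. In the slots $j=1,4,5$ we take $m=m_j=1+\kappa$ and $\Gamma_{n,j}=n^{\kappa+3\delta}$. By \eqref{delta}, the lemma then gives
\begin{equation}\label{gain}
\Gamma_{n,j}\le\sum_i|N_{n,j,i}|\le n^c\qquad\text{for all large }n .
\end{equation}
This is where the reverse of \eqref{thr} is used. In the slots $j=2,3$ we take $\Gamma_{n,j}=n^{\kappa+2\nu+2}$, and choose $m=m_j$ so large that \eqref{gain} holds again. This is possible because $H<1/2$.

\subsection{The coefficient}

After relabelling finitely many eigenvectors we may assume $\lambda_1\ne\lambda_2$. Write $u^i=(u,e_i)$. Let $E_n$ be the span of the first $10d_n$ vectors $e_i$ with $i>6$ and $i\equiv n\pmod 2$, and let $P_n$ be the projection onto $E_n$. Then $E_{n-1}\subset E_{n+1}\perp E_n$, and $\|AP_n\|\le cn$ by {\bf (H4)}. On $\{u^1>0,\ u^2>0\}$ we define
\begin{gather*}
\ct=\frac{\log(u^1/u^2)}{\lambda_2-\lambda_1},\qquad y=e^{\lambda_1\ct}u^1,\qquad x=e^{\lambda_3\ct}u^3,\\
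w=(e^{\lambda_i\ct}u^i)_{i=4,5,6},\qquad r_n=S(t_n-\ct)P_nu .
\end{gather*}
Under the linear flow the clock $\ct$ has speed one and the other quantities are constant. The $r_n$ are the registers. Since $nh_n\to0$, the operators $S(\pm(t_n-\ct))P_n$ are uniformly bounded for $\ct\in[t_{n-1},t_{n+2}]$.

A {\em program} for cycle $n$ assigns to each $j\le5$ signs $(s_{j,i})_i\in\{\pm1\}^{d_n}$ and a number $\mu_j\in2^{-d_n}\{1,\dots,2^{d_n}\}$. There are $K_n=2^{10d_n}$ programs. By a volume estimate we may identify them with a set $\mathcal A_n$ of unit vectors of $E_n$ at mutual distance at least $1/4$. The function that reads the program from the register is
\[
g_{n,j}(u)=\chi_{n,j}(\ct)\sum_{a\in\mathcal A_n}\psi\big(20|r_n/L_n-a|\big)\,\mu_j(a)\sum_is_{j,i}(a)f_{n,i}(n^{m_j}w/\rho_n).
\]
The terms of the sum over $a$ have disjoint supports.

Number the programs from $0$ to $K_n-1$ and put $\eta_n=\prod_{k=n_0}^n(2K_k)^{-1}$. A sequence $(a_n)$ of programs, with numbers $\#a_n$, is stored in the real number $\sum_n2\eta_n\#a_n\in[0,1]$. Two sequences with different $n$th terms give numbers at distance at least $\eta_n$. Hence there are smooth maps $\Theta_n$ from $\RR$ to the unit ball of $E_n$, supported in $[-1,2]$, that return $a_n$ at every such number and satisfy $|\Theta_n^{(k)}|\le c_k\eta_n^{-k}$. Put $\eps_n=\exp(-n^{\nu+2})$. Since $\eta_n\ge\exp(-cn^{\nu+1})$, each derivative of $\eps_n\Theta_n$ is bounded uniformly in $n$.

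On $E_n$ we define a vector field that stretches a vector close to the ray through $a\in\mathcal A_n$ in the direction $a$:
\[
Y_n(r)=\big(1-\psi(4|r|)\big)\,\psi\Big(\frac{|r|}{2L_n}\Big)\sum_{a\in\mathcal A_n}\psi\Big(20\Big|\frac r{|r|}-a\Big|\Big)(a,r)\,a .
\]
In slot $j$ of cycle $n$ we want to move one coordinate along a vector field for a time $T_{n,j}$, as follows:
\[
\begin{array}{c|c|c|c}
j&\text{coordinate}&\text{velocity}&T_{n,j}\\ \hline
1&r=r_{n-1}&-Y_{n-1}(r)&\log L_{n-1}\\
2&r=r_{n+1}&\psi(|r|/2)\,(\eps_{n+1}\Theta_{n+1}(x)-r)&2\log(1/\eps_{n+1})\\
3&r=r_{n+1}&\psi(|r|/2)\,r&\log(1/\eps_{n+1})\\
4&r=r_{n+1}&Y_{n+1}(r)&\log L_{n+1}\\
5&y&n^\kappa L_n\,\psi(2|y/R_n-2|)&2(R_{n+1}-R_n)/(n^\kappa L_n)
\end{array}
\]
Let $X_{n,j}(u)$ be the corresponding vector field on $V$. For a register $r_k$ it is $S(\ct-t_k)$ applied to the velocity, and for $y$ it is the velocity times $S(\ct)(e_1+e_2)$. None of these fields changes $\ct$, $x$, $w$ or $r_n$. We note that
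\begin{equation}\label{T}
\frac{T_{n,j}}{\Gamma_{n,j}}\le cn^{-\kappa}\quad(j=1,4,5),\qquad\frac{T_{n,j}}{\Gamma_{n,j}}\le cn^{-\kappa-\nu}\quad(j=2,3).
\end{equation}
With $\Psi=\psi(|w|/y)\,\psi(R(\ct)/y)$ we define
\begin{equation}\label{G}
G(u)v=\Psi(u)\Big(\rho(\ct)\sum_{i=1}^3v^iS(\ct)e_{3+i}+v^0\sum_{n\ge n_0}\sum_{j=1}^5\frac{T_{n,j}}{\Gamma_{n,j}}\,g_{n,j}(u)X_{n,j}(u)\Big),
\end{equation}
and we put $G(u)=0$ if $\ct$ is undefined or does not belong to $(0,t_\infty)$.

\begin{lemma}\label{lG}
The map $G:V\to\hH$ is smooth. Its derivative, regarded as a map $DG:V\to L_2(V\otimes U,V_\kappa)$, is bounded and has bounded derivatives of all orders.
\end{lemma}

\begin{proof}
Where $G\ne0$ we have $0<\ct<t_\infty$ and $y\ge R(\ct)/2$. So $u^1$ and $u^2$ stay away from $0$ there, and only finitely many cycles contribute on a bounded set. This proves smoothness.

Consider a point with $\Psi\ne0$ whose clock lies in cycle $n$, and let $k\ge1$. By homogeneity and $|w|\le2y$,
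\[
\|D^k\ct\|\le cR_n^{-k},\qquad\|D^ky\|+\|D^kw\|\le cR_n^{1-k}.
\]
Moreover $h_nR_n\ge L_n$ and $R_n/n\ge L_n$. It follows that the registers $r_{n-1},r_n,r_{n+1}$ have $k$th derivatives at most $cL_n^{1-k}$ wherever they are $O(L_n)$, which is the case on the supports of the terms that contain them. From $|\rho^{(k)}|\le cR_nh_n^{1-k}$ and $|R^{(k)}|\le cn^{2\delta}R_nh_n^{1-k}$ we get
\[
\|D^k(\rho\circ\ct)\|\le c,\qquad\|D^k\Psi\|\le c\rho_n^{-1}L_n^{1-k}.
\]
Thus the first term of \eqref{G} has bounded derivatives.

At most one term of the double sum is nonzero at any point. Its scalar factor $\Psi g_{n,j}$ is bounded and has $k$th derivative at most $c(n^{m_j}/\rho_n)^k$. For $j=1,4,5$ this bound equals $cL_n^{-k}$. In these slots $|X_{n,j}|_\kappa\le cn^\kappa L_n$, and the derivatives of $X_{n,j}:V\to V_\kappa$ are at most $cn^\kappa$. By the Leibniz rule and \eqref{T}, the term has bounded derivatives. For $j=2,3$, the field $X_{n,j}$ and its derivatives are all at most $cn^\kappa$, so the derivatives of the term are at most $cn^{-\nu}$.

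These are bounds in operator norm. The dependence on $v$ is through four coordinates only, and an operator of rank $d$ has Hilbert--Schmidt norm at most $\sqrt d$ times its operator norm. For $j=2,3$ the range has dimension at most $cn^\nu$, which is compensated by the factor $n^{-\nu}$. Every other term is locally a scalar function times $S(\ct)e$ for a fixed finite combination $e$ of eigenvectors. At any point, its $k$th derivative takes values in a space of dimension at most $k+1$. This gives the Hilbert--Schmidt bounds.
\end{proof}

We can now prove the second main result.

\begin{theorem}\label{tEx}
Assume {\bf (H1)}, {\bf (H4)} and $\kappa>1-2H$. There is a smooth $G:V\to L_2(U,V_\kappa)$, with bounded derivatives of all orders in the sense of Lemma \ref{lG}, such that
\[
\inf_{u_0\in V}T^*(\omega,u_0)=0\qquad\text{almost surely.}
\]
\end{theorem}

\begin{proof}
Take $G$ from \eqref{G} and fix $\omega$ for which \eqref{gain} holds. For large $n$ let $a_n$ be the program in which $s_{j,i}$ is the sign of $N_{n,j,i}$, and $\mu_j$ is $\Gamma_{n,j}/\sum_i|N_{n,j,i}|$ rounded up to a multiple of $2^{-d_n}$. Choose the earlier programs arbitrarily. For $t\in J_{n,j}$ put
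\[
Z_t=\frac{T_{n,j}}{\Gamma_{n,j}}\,\mu_j\sum_is_{j,i}\int_{\inf J_{n,j}}^t\chi_{n,j}(q)f_{n,i}(n^{m_j}\sw_q/\rho_n)\,dB^0_q .
\]
By \eqref{gain}, for large $n$ the value of $Z$ at the end of the slot differs from $T_{n,j}$ by at most $2^{-d_n/2}$.

Let $n_1$ be sufficiently large, depending on $\omega$. At time $t_{n_1}$ we start from the point with $\ct=t_{n_1}$, $y=2R_{n_1}$, $w=\sw_{t_{n_1}}$ and $r_{n_1}=L_{n_1}a_{n_1}$, with $x$ the number that stores $(a_n)$, and with all other modes zero. We claim that throughout every cycle $n\ge n_1$,
\begin{equation}\label{inv}
\ct=t,\qquad w=\sw_t,\qquad y\ge R(t),\qquad|r_n/L_n-a_n|\le1/20 .
\end{equation}

Suppose that \eqref{inv} holds at the beginning of a slot $J_{n,j}$, $j\le5$. Define a path on this slot by letting $\ct=t$ and $w=\sw_t$, moving the coordinate in the table along its flow for the time $Z_t$, and letting all remaining modes follow $S$. This path satisfies \eqref{inv} whatever the values of $Z_t$ are, because the flow of $y$ preserves $[R_n,\infty)$. Along it, therefore, $\Psi=1$, and $g_{n,j}$ reads the program $a_n$. The path lies in the span of finitely many eigenvectors. There the mild equation is an ordinary rough differential equation, and the chain rule for geometric rough paths \cite[Chapter 7]{FH} shows that the path solves it. By uniqueness it is the solution. In particular, the state at the end of the slot depends only on the final value of $Z$. In the sixth slot only $\ct$ and $w$ change, provided that $y\ge R_{n+1}$.

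We follow one cycle. Below, $o(1)$ denotes errors of order $\eps_{n-1}+2^{-d_{n-2}/2}$. Slot 1 reverses the flow that was applied to $r_{n-1}$ in slot 4 of cycle $n-2$, and so leaves $r_{n-1}=a_{n-1}+o(1)$. (For $n=n_1+1$ the same follows from the initial condition, and for $n=n_1$ this register is zero.) Thus
\[
|r_{n+1}|=|S(t_{n+1}-t_{n-1})r_{n-1}|\le2 .
\]
Slot 2 gives $r_{n+1}=\eps_{n+1}a_{n+1}+O(\eps_{n+1}^2)$, and slot 3 gives $r_{n+1}=a_{n+1}+o(1)$. Slot 4 multiplies the component along $a_{n+1}$ by $L_{n+1}(1+o(1))$ and keeps the orthogonal component, so that $r_{n+1}/L_{n+1}=a_{n+1}+o(1)$. In each case the cutoffs in the vector field equal $1$ along the flow line between the initial and the final point. Slot 5 increases $y$ by $2(R_{n+1}-R_n)$, with an error of at most $n^\kappa L_n2^{-d_n/2}$. These errors are summable because $\delta<\nu$. Hence $|y-2R_{n+1}|\le1$ after slot 5, if $n_1$ is large. This proves \eqref{inv} by induction.

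It follows that $|u_t|\ge e^{-\lambda_1t_\infty}R(t)\to\infty$ as $t\uparrow t_\infty$. So, with probability tending to one as $n\to\infty$, there is a solution with initial time $t_n$ and lifetime $t_\infty-t_n$. Since the law of the noise is shift-invariant and $t_\infty-t_n\to0$, the theorem follows.
\end{proof}

\section{Example}\label{s6}

Let $A$ be the Dirichlet Laplacian on a bounded smooth domain $\mathcal O\subset\RR^d$, and let $V=L^2(\mathcal O)$. By Weyl's law $\nu=d/2$. If $\kappa\ge d/2$, Theorem \ref{tRDS} applies for every $H\in(1/3,1/2]$. One may take, for instance, $U=\RR^k$ and
\[
G(u)v=(-A)^{-\kappa}\sum_{i=1}^kg_i(Ku)\,v_i,
\]
where $K:L^2(\mathcal O)\to L^\infty(\mathcal O)$ is linear and bounded and the $g_i\in C^3(\RR)$ are arbitrary Lipschitz functions.

In \cite{GLS1} the embedding $V_\kappa\subset V$ is assumed to be Hilbert--Schmidt, which here means $\kappa>d/4$. In this range \eqref{thr} reads
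\[
H>H_c=\frac{1+\kappa}{3+4\kappa-d/2}.
\]
For example, let $d=3$, $\kappa=1$ and ${\rm rank}\,Q\ge4$. For $4/11<H\le1/2$, every coefficient satisfying {\bf (H2)} generates a random dynamical system. For $1/3<H<4/11$, some coefficient with bounded derivatives has exploding solutions.

Finally, fix any $H\in(1/3,1/2)$ and take $U=V$. Since $4-1/H<2$, we can choose a large $\kappa$ and a dimension $d$ with
\[
(4-1/H)(1+\kappa)<1+d/2<2\kappa-1 .
\]
Then Theorem \ref{tEx} applies, and $\sum_i\lambda_i^{2-2\kappa}<\infty$. By Lemma \ref{lG}, the coefficient satisfies the assumptions of \cite{GLS1} with $\hat V=V_\kappa$. That paper also requires the convergence of the areas
\[
\int_s^t\int_s^qe^{-\lambda_i(q-r)}d\omega_r\otimes d\omega_q
\]
along piecewise linear approximations, in the $\ell^2$ norm over $i$ with weights $\lambda_i^{-\kappa}$. By integration by parts, this area equals $\omega^{(2)}_{s,t}$ plus $\lambda_i$ times a bilinear expression in $\omega$ that is bounded by $c|||\omega|||_\beta^2(t-s)^{1+2\beta}$, uniformly in $i$. So the required convergence holds as well. In view of Remark \ref{rSame}, the local solutions of \cite{GLS1} can explode for every $H\in(1/3,1/2)$.

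\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lLoc}]
Let $T\le1$. Consider pairs $(u,u')$ with $u\in C([0,T];V)$, $\nN_1(u)\le r_1$ and $\nN_2(u)\le r_2$. Constants $C$ may depend on $r_1,r_2$, and all constants may depend on $G$ and on the rough path. For $J=[a,2a]$ we have
\[
|J|^\alpha|||u|||_{\alpha,J}\le\nN_1(u)+cT^\beta\nN_2(u).
\]
By Taylor's formula and $\gamma\le2\alpha$, the map $(u,u')\mapsto(G(u),DG(u)u')$ is bounded and Lipschitz on this set for the norm $\nN_1+\nN_2$. By \eqref{sew}, for $[s,t]\subset J$,
\[
|I_{s,t}-G(u_s)\omega_{s,t}|_\kappa\le C|J|^\beta\big((t-s)/|J|\big)^{2\beta}.
\]
In particular $|I_{s,t}|_\kappa\le C(t-s)^\beta$. Summing over dyadic intervals gives $|||I|||_{\beta,[0,T]}\le C$.

Let $\tT u=S(\cdot)u_0+\int_0^\cdot S(\cdot-r)\,dI_r$, with derivative $G(u)$. By \eqref{conv2}, for $[s,t]\subset J$,
\[
|(\tT u)_{s,t}-I_{s,t}|\le c|u_0|(t-s)/|J|+C(t-s)^\gamma .
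\]
Therefore
\[
\nN_1(\tT u)\le c|u_0|+CT^{\beta-\alpha},\qquad\nN_2(\tT u)\le c\big(1+\nN_1(u)+T^\beta\nN_2(u)\big).
\]
The same estimates applied to differences give
\begin{align*}
\nN_1(\tT u-\tT\bar u)&\le c|u_0-\bar u_0|+CT^{\beta-\alpha}(\nN_1+\nN_2)(u-\bar u),\\
\nN_2(\tT u-\tT\bar u)&\le C(\nN_1+T^\beta\nN_2)(u-\bar u).
\end{align*}
Choose first $r_1$, then $r_2$, and then a small $T$. Then $\tT$ preserves the set and is a contraction for $\nN_1+T^{(\beta-\alpha)/2}\nN_2$. This gives local existence, for a time that depends on $u_0$ only through a bound for $|u_0|$. It gives uniqueness because the radii may be taken arbitrarily large. Composition and integration are also locally Lipschitz in the rough path \cite[Chapters 4 and 7]{FH}, so the fixed point is locally Lipschitz in $u_0$ and in the rough path.

By \eqref{conv2}, $u_t\in V_{\kappa+\alpha}$ for $t>0$. If $u_0\in V_{\kappa+\alpha}$, then $S(\cdot)u_0$ is $\gamma$-H\"older, and the argument works with the single interval $J=[0,T]$ in the definition of the norms. The solution is then controlled up to its initial time. Hence solutions can be concatenated at positive times, and the remaining assertions follow by continuation.
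\end{proof}

\begin{proof}[Proof of Lemma \ref{lEng}]
The upper bound follows from \eqref{sew}, because the integrands are controlled with norms that grow polynomially in $n$.

For the lower bound write $h=h_n$, $d=d_n$, $K=n^\delta$, $\ell=n^{-m}$ and $\tau=\ell^{1/H}$. By \eqref{delta}, $\tau\le h/d$ for large $n$. On the slot, $\sw/\rho_n$ has the increments of $(B^1,B^2,B^3)$. Put $\phi_i(t)=f_{n,i}(\sw_t/(\ell\rho_n))$.

We first bound occupation times. For $s<t$ in the slot, the law of $\sw_t/\rho_n$ given $\fF_s$ is Gaussian with covariance $c(t-s)^{2H}{\rm id}$. The support of $f_{n,i}(\cdot/\ell)$ is contained in cubes of side $2\ell$ centred on a lattice of mesh $d^{1/3}\ell$. Hence
\[
\PP(\phi_i(t)\ne0\,|\,\fF_s)\le c\Big(\frac1d+\min\Big(1,\Big(\frac\tau{t-s}\Big)^{3H}\Big)\Big).
\]
Let $O_i(J)$ be the time in a subinterval $J$ during which $\phi_i\ne0$. Since $3H>1$, iterated conditioning, as in Khasminskii's lemma, gives $\EE\,O_i(J)^k\le k!\,c^k(|J|/d+\tau)^k$. Thus
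\begin{equation}\label{occ}
O_i(J)\le K(|J|/d+\tau)
\end{equation}
outside an event of probability at most $2e^{-K/c}$. Divide the middle third $J'$ of the slot into windows of a common length $\tau'\in[4K\tau,8K\tau]$. By the Borel--Cantelli lemma, almost surely and for all large $n$, \eqref{occ} holds for all $i$, for $J'$ and for all windows.

Now condition on $(B^1,B^2,B^3)$. The $N_{n,j,i}$ become Wiener integrals with respect to $B^0$. For $H<1/2$ and a compactly supported $g$ that is H\"older of order greater than $1/2-H$, we have
\begin{equation}\label{var}
{\rm Var}\int g\,dB^0=c\iint_{\RR^2}|g(t)-g(s)|^2|t-s|^{2H-2}\,ds\,dt,
\end{equation}
which is the spectral formula of \cite{PT} written as a Sobolev seminorm. The Wiener integral agrees with the rough integral, since both are limits of the integrals for the mollified noise.

By \eqref{occ}, $\phi_i$ vanishes on at least half of each window $J$. Therefore
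\[
\iint_{J^2}|\phi_i(t)-\phi_i(s)|^2\,ds\,dt\ge\tau'\int_J\phi_i^2 .
\]
With $v_i=\int_{J'}\phi_i^2$ we obtain ${\rm Var}\,N_{n,j,i}\ge c(K\tau)^{2H-1}v_i$. We have $\sum_iv_i=h/3$, and $v_i\le2Kh/d$ by \eqref{occ}. So $\sum_iv_i^{1/2}\ge c(hd/K)^{1/2}$, and the conditional mean of $\sum_i|N_{n,j,i}|$ is at least
\begin{equation}\label{low}
cK^{H-1}\tau^{H-1/2}(hd)^{1/2}.
\end{equation}

Finally, $\sum_i|N_{n,j,i}|$ is the maximum over all signs of the Gaussian variables $\int g\,dB^0$ with $g=\chi_{n,j}\sum_i\pm\phi_i$. Each such $g$ is supported in the slot and satisfies $|g(t)-g(s)|\le C\min(1,|t-s|^{\beta'}/\ell)$ for every $\beta'<H$. Here $C$ depends on the conditioning, but not on $n$ or on the signs. If $\beta'$ is close to $H$, \eqref{var} bounds all these variances by $Ch\ell^{(2H-1)/\beta'}\le CKh\tau^{2H-1}$. By the Gaussian concentration inequality, the maximum is less than half of its mean with conditional probability at most $\exp(-dK^{-3}/C)$. This is summable in $n$. Half of \eqref{low} exceeds the asserted lower bound for large $n$, so the Borel--Cantelli lemma completes the proof.
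\end{proof}

\end{document}
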